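\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rectangles, cycles and trees in pseudo-random graphs: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Pham, Senger, Tait and Thu on rectangles, cycles and disjoint trees in pseudo-random graphs. Rectangles are counted by averaging the expander mixing lemma twice, cycles by taking a trace, and trees are found by removing maximal independent sets. In each case the resulting statement is explicit and implies the original one.
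\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be an odd prime power, let $k\ge 2$, and write $\|x\|=x_1^2+\cdots+x_k^2$ for $x\in\F_q^k$. Iosevich and Rudnev \cite{IR} showed that every non-zero distance $\|x-y\|$ occurs in any subset of $\F_q^k$ with at least $Cq^{(k+1)/2}$ points. The reason is spectral. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices, $d\ge1$, whose adjacency eigenvalues other than the largest have absolute value at most $\lambda$. For $\alpha\neq0$, joining the points of $\F_q^k$ at distance $\alpha$ gives such a graph, with
\begin{equation}\label{eq:distance}
n=q^k,\qquad d\ge \tfrac23q^{k-1},\qquad \lambda=2q^{(k-1)/2}
\end{equation}
(see \cite{IR} or \cite[Section 1.2]{CL}). By the expander mixing lemma, more than $\lambda n/d$ vertices always span an edge.

Pham, Senger, Tait and Thu \cite{PSTT} extended this principle from edges to three larger configurations. The purpose of this paper is to reprove all of their main results, namely Theorems 1.3, 1.5, 1.7 and 1.8 in the arXiv version of \cite{PSTT}. Each proof takes a paragraph or two, and none uses a lemma from \cite{PSTT}. The techniques are classical and are credited below. Our contribution is to show that they give these theorems at full strength.

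As in \cite{PSTT}, sums over edges run over ordered pairs. Thus $E(G)$ denotes the set of the $nd$ ordered pairs of adjacent vertices, and we put $e(U)=|E(G)\cap(U\times U)|$. In the results on rectangles and cycles we allow loops, each contributing $1$ to the degree. An \emph{$(n,d,\lambda)$-colored graph} is an edge-colored simple graph on $n$ vertices in which every color class is an $(n,d,\lambda)$-graph.

\subsection{Rectangles in Cartesian products}

\begin{question}
Given $\alpha,\beta\in\F_q^*$, which densities force a subset of $\F_q^k\times\F_q^k$ to contain a rectangle $\{u_1,u_2\}\times\{v_1,v_2\}$ with $\|u_1-u_2\|=\alpha$ and $\|v_1-v_2\|=\beta$?
\end{question}

Lyall and Magyar \cite{LM} showed, by weak hypergraph regularity, that any fixed positive density suffices for large $q$. The graph version concerns a set $S\subset V(G_1)\times V(G_2)$, identified with its indicator function, and the count
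\[
N(S)=\sum_{(u_1,u_2)\in E(G_1)}\ \sum_{(v_1,v_2)\in E(G_2)}S(u_1,v_1)S(u_1,v_2)S(u_2,v_1)S(u_2,v_2).
\]

\begin{theorem}\label{thm:rect}
For $i=1,2$, let $G_i$ be an $(n_i,d_i,\lambda_i)$-graph and put $\eta_i=\lambda_i/d_i$. Let $\delta>0$, let $S\subset V(G_1)\times V(G_2)$ satisfy $|S|\ge\delta n_1n_2$, and put $\tau=\delta(\delta-\eta_1)$. If $\tau\ge\eta_2$, then
\[
N(S)\ge \tau(\tau-\eta_2)\,n_1n_2d_1d_2.
\]
In particular, if $0<\delta'<\delta<1$ and $\max\{\eta_1,\eta_2\}<\epsilon:=(\delta^2-\delta'^2)/2$, then
\[
N(S)>\delta'^4n_1n_2d_1d_2.
\]
\end{theorem}

The second assertion is \cite[Theorem 1.3]{PSTT} with an explicit $\epsilon$. The proof there uses the box norm, a weak regularity lemma and a generalized von Neumann inequality, and its $\epsilon$ is exponentially small in a power of $1/(\delta^4-\delta'^4)$. We use instead the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, counting edges where they count pairs.

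By \eqref{eq:distance}, the distance graphs have $\eta_i\le3q^{-(k-1)/2}$. Since $\tau-\eta_2\ge\delta^2-\eta_1-\eta_2$ for $\delta\le1$, a set of density at least $3q^{-(k-1)/4}$ already contains a rectangle with the prescribed sides.

For general graphs, the condition $\tau>\eta_2$ that guarantees a rectangle is asymptotically best possible. Take $G_1=G_2=K_n$ with $n=q^2+q+1$, and let $S$ be the point-line incidence relation of a projective plane of order $q$. Then $N(S)=0$, whereas $\delta=(q+1)/n$ and $\eta_i=1/(n-1)$ give $\tau/\eta_2\to1$ as $q\to\infty$.

\subsection{Counting cycles}

For a vertex set $U$, let $C_m(U)$ be the number of tuples $(v_1,\dots,v_m)\in U^m$ such that $v_i$ is adjacent to $v_{i+1}$ for all $i$, with indices modulo $m$. These are the labeled, possibly degenerate, cycles of length $m$ in $U$.

\begin{question}
For which sizes of $U$ must $C_m(U)$ be close to $(d|U|/n)^m$?
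\end{question}

Iosevich, Jardine and McDonald \cite{IJM} studied this for the distance and dot-product graphs, and \cite[Theorem 1.5]{PSTT} treats all $(n,d,\lambda)$-graphs. Both papers first estimate the number of paths. They then induct on $m$, treating even and odd lengths separately, with the help of a counting lemma. None of these steps is needed for the following bound.

\begin{theorem}\label{thm:cycle}
Let $U$ be a non-empty vertex set in an $(n,d,\lambda)$-graph, let $m\ge3$, and put $\theta=d|U|/n$. Then
\begin{equation}\label{eq:cycle}
|C_m(U)-\theta^m|\le m\lambda(\theta+\lambda)^{m-1}+\lambda^{m-2}|U|(\theta+\lambda).
\end{equation}
In particular, if $|U|\ge\lambda n/d$, then
\[
\left|C_m(U)-\frac{|U|^md^m}{n^m}\right|\le m2^{m-1}\,\frac{\lambda|U|^{m-1}d^{m-1}}{n^{m-1}}+2\,\frac{\lambda^{m-2}|U|^2d}{n}.
\]
\end{theorem}

The second assertion is \cite[Theorem 1.5]{PSTT} with explicit constants, and with $|U|\ge\lambda n/d$ in place of the hypothesis $\lambda n/d=o(|U|)$.

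When $U$ is the whole vertex set, counting cycles by a trace is standard; see \cite{CGW} or \cite[Section 2]{BLS}. That argument survives the passage to a subset, because an induced subgraph still has at most one eigenvalue outside $[-\lambda,\lambda]$. This is a familiar instance of eigenvalue interlacing \cite{Hae}. A colored version of the theorem is asserted in \cite{PSTT} without a written proof, and we supply one in Proposition \ref{prop:color}.

\subsection{Packing trees}

A \emph{copy} of an edge-colored tree $T$ in a vertex set $U$ is an injection $V(T)\to U$ that sends each edge to an edge of the same color.

\begin{question}
How much of $U$ can be covered by vertex-disjoint copies of $T$?
\end{question}

Suppose that $T$ has $m$ vertices, of degrees $t_1\ge\cdots\ge t_m$. Its \emph{stringiness} is $\sigma(T)=(t_1+1)t_2\cdots t_m$. Generalizing work of Soukup \cite{Sou}, Theorem 1.7 of \cite{PSTT} finds at least $|U|/\sigma(T)-\lambda n/d$ disjoint copies. Theorem 1.8 there finds at least $|U|/m-\lambda n/d$, provided that $|U|\ge m(m-1)\lambda n/d$. One statement with no size hypothesis contains both.

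\begin{theorem}\label{thm:tree}
Let $G$ be an $(n,d,\lambda)$-colored graph with color set $D$, and let $T$ be a tree on $m$ vertices with edges colored from $D$. Then every $U\subset V(G)$ contains at least
\[
\frac{|U|}{m}-\frac{m-1}{m}\cdot\frac{\lambda n}{d}
\]
vertex-disjoint copies of $T$.
\end{theorem}

This implies \cite[Theorem 1.8]{PSTT} directly. It implies \cite[Theorem 1.7]{PSTT} because $\sigma(T)\ge m$. Indeed, a product of positive integers $a_i$ is at least $1+\sum(a_i-1)$, so
\[
\sigma(T)\ge1+t_1+\sum_{i\ge2}(t_i-1)=1+2(m-1)-(m-1)=m.
\]

Our proof is a colored version of Chv\'atal's bound for the Ramsey number of a tree against a clique \cite{Chv}. Embedding a tree one independent set at a time is an old device; compare Gy\'arf\'as, Szemer\'edi and Tuza \cite{GST}. Chakraborti and Lund \cite{CL} have embedded nearly spanning colored trees in $U$, using a colorful form of Haxell's theorem. Their result is deeper than Theorem \ref{thm:tree} and implies it up to a constant factor in the error term.

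\section{Proof of Theorem \ref{thm:rect}}

\subsection{The mixing estimate}

Let $A$ be the adjacency matrix of an $(n,d,\lambda)$-graph, let $J$ be the all-ones matrix, and put $p=d/n$. We write $\|\cdot\|_{\rm op}$ for the operator norm, and $A_U$, $J_U$ for the principal submatrices indexed by $U$. The symmetric matrix $A-pJ$ annihilates the constant vectors and agrees with $A$ on their orthogonal complement, so its norm is at most $\lambda$. Passing to a submatrix does not increase the norm, and hence
\begin{equation}\label{eq:norm}
\|A_U-pJ_U\|_{\rm op}\le\lambda.
\end{equation}
Evaluating the quadratic form at the all-ones vector gives the expander mixing lemma \cite{AC} in the form
\begin{equation}\label{eq:mix}
\bigl|e(U)-p|U|^2\bigr|\le\lambda|U|.
\end{equation}
These two inequalities are the only consequences of pseudo-randomness used in the paper.

\begin{lemma}\label{lem:avg}
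Let $\rho\ge\lambda/d$. If a finite family of vertex sets $X$ in an $(n,d,\lambda)$-graph, with repetitions allowed, has average size at least $\rho n$, then the average of $e(X)$ is at least $\rho(\rho-\lambda/d)\,nd$.
\end{lemma}

\begin{proof}
Write $\mathbb{E}$ for the average over the family, and let $\mathbb{E}|X|=rn$, so that $r\ge\rho\ge\lambda/d$. By \eqref{eq:mix} and Cauchy--Schwarz,
\[
\mathbb{E}\,e(X)\ge p\,\mathbb{E}\bigl(|X|^2\bigr)-\lambda\,\mathbb{E}|X|\ge r(r-\lambda/d)\,nd\ge\rho(\rho-\lambda/d)\,nd.\qedhere
\]
\end{proof}

\subsection{Averaging twice}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $e_i$ count edges in $G_i$. For $v\in V(G_2)$ and $(u_1,u_2)\in E(G_1)$, define
\[
X_v=\{u:(u,v)\in S\},\qquad Y_{u_1u_2}=\{v:(u_1,v)\in S\text{ and }(u_2,v)\in S\}.
\]
The $n_2$ sets $X_v$ have average size at least $\delta n_1$, and $\delta\ge\eta_1$ because $\tau\ge0$. Double counting and Lemma \ref{lem:avg} in $G_1$ give
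\[
\sum_{(u_1,u_2)\in E(G_1)}|Y_{u_1u_2}|=\sum_{v\in V(G_2)}e_1(X_v)\ge n_2\cdot\tau\,n_1d_1.
\]
So the $n_1d_1$ sets $Y_{u_1u_2}$ have average size at least $\tau n_2$. Since $\tau\ge\eta_2$, Lemma \ref{lem:avg} in $G_2$ gives
\[
N(S)=\sum_{(u_1,u_2)\in E(G_1)}e_2(Y_{u_1u_2})\ge n_1d_1\cdot\tau(\tau-\eta_2)\,n_2d_2.
\]
Under the hypotheses of the second assertion we have $\tau\ge\tau-\eta_2\ge\delta^2-\eta_1-\eta_2>\delta'^2$. Hence the first assertion applies, and $\tau(\tau-\eta_2)>\delta'^4$.
\end{proof}

\section{Proof of Theorem \ref{thm:cycle}}

\subsection{The trace argument}

We recall Weyl's inequality \cite[Corollary III.2.6]{Bha}: if $P$ and $Q$ are real symmetric matrices of the same size, then their $i$-th largest eigenvalues differ by at most $\|P-Q\|_{\rm op}$. It is immediate from the min-max principle.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $A_U$, so that $C_m(U)=\tr A_U^m=\sum_i\mu_i^m$. The eigenvalues of $pJ_U$ are $\theta,0,\dots,0$. By \eqref{eq:norm} and Weyl's inequality,
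\[
|\mu_1-\theta|\le\lambda\qquad\text{and}\qquad|\mu_i|\le\lambda\quad(i\ge2).
\]
Also $\sum_i\mu_i^2=\tr A_U^2=e(U)\le|U|(\theta+\lambda)$ by \eqref{eq:mix}. Therefore
\[
|C_m(U)-\theta^m|\le|\mu_1^m-\theta^m|+\lambda^{m-2}\sum_{i\ge2}\mu_i^2
\le m\lambda(\theta+\lambda)^{m-1}+\lambda^{m-2}|U|(\theta+\lambda),
\]
where the first term was bounded by the mean value theorem. If $|U|\ge\lambda n/d$, then $\theta+\lambda\le2\theta$, and the second assertion follows.
\end{proof}

\subsection{Colored cycles}

The next proposition is not needed for any of the theorems above. Its proof expands the trace around the constant matrix, a familiar step in cycle counting (see, for instance, \cite{NRS}).

\begin{proposition}\label{prop:color}
Let $G_1,\dots,G_m$ be $(n,d,\lambda)$-graphs on a common vertex set. Then \eqref{eq:cycle} also holds with $C_m(U)$ replaced by the number of tuples $(v_1,\dots,v_m)\in U^m$ such that $(v_i,v_{i+1})\in E(G_i)$ for all $i$ modulo $m$.
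\end{proposition}

\begin{proof}
Write the adjacency matrix of $G_i[U]$ as $P+M_i$, where $P=pJ_U$. Then $\|P\|_{\rm op}=\theta$ and $\|M_i\|_{\rm op}\le\lambda$, and the count is $\tr\bigl((P+M_1)\cdots(P+M_m)\bigr)$. Expand the product. The term $P^m$ has trace $\theta^m$. A term with exactly $j$ factors $P$, where $1\le j<m$, has rank at most one. The absolute value of its trace is thus at most its norm, which is at most $\theta^j\lambda^{m-j}$. Together these terms contribute at most $(\theta+\lambda)^m-\theta^m\le m\lambda(\theta+\lambda)^{m-1}$.

For the remaining term, Cauchy--Schwarz for the Frobenius norm gives
\[
|\tr(M_1\cdots M_m)|\le\|M_1\|_F\,\|M_2\cdots M_m\|_F\le\lambda^{m-2}\|M_1\|_F\|M_m\|_F.
\]
For $a\in\{0,1\}$ we have $(a-p)^2=p(1-p)+(1-2p)(a-p)$. Summing over the entries and applying \eqref{eq:mix} in $G_i$, we get $\|M_i\|_F^2\le p|U|^2+\lambda|U|=|U|(\theta+\lambda)$, which completes the proof.
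\end{proof}

\section{Proof of Theorem \ref{thm:tree}}

Put $h=\lambda n/d$. Call a vertex set \emph{$c$-independent} if it spans no edge of color $c$. By \eqref{eq:mix}, such a set has at most $h$ vertices.

\begin{lemma}\label{lem:tree}
If $T$ is a tree on $m$ vertices with edges colored from $D$, then every $W\subset V(G)$ with $|W|>(m-1)h$ contains a copy of $T$.
\end{lemma}

\begin{proof}
We induct on $m$. The case $m=1$ holds because $W$ is non-empty. For $m\ge2$, let $y$ be a leaf of $T$, joined to $x$ by an edge of color $c$. Let $I$ be a maximal $c$-independent subset of $W$. Then $|W\setminus I|>(m-2)h$, so $W\setminus I$ contains a copy of $T-y$. By the maximality of $I$, the image of $x$ is joined in color $c$ to some vertex of $I$. Map $y$ to that vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Take a maximal family of vertex-disjoint copies of $T$ in $U$, say $s$ of them. The uncovered vertices contain no copy of $T$, so $|U|-sm\le(m-1)h$ by Lemma \ref{lem:tree}. This is the stated bound on $s$.
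\end{proof}

We close with a remark on loops. If they are permitted, call $I$ $c$-independent when no edge of color $c$ joins two distinct vertices of $I$. Then $e(I)\le|I|$ in color $c$, and the same proof works with $h=(\lambda+1)n/d$. This still gives $|U|/m-\lambda n/d$ copies whenever $\lambda\ge m-1$. Some restriction is unavoidable here: the complete graph with all loops has $\lambda=0$, so that bound fails for it when $m$ does not divide $|U|$.

\begin{thebibliography}{99}

\bibitem{AC}
N. Alon and F. R. K. Chung, \emph{Explicit construction of linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem{BLS}
S. Berger, J. Lee, and M. Schacht, \emph{Odd cycles in subgraphs of sparse pseudorandom graphs}, arXiv:1906.05100.

\bibitem{Bha}
R. Bhatia, \emph{Matrix analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{CL}
D. Chakraborti and B. Lund, \emph{Almost spanning distance trees in subsets of finite vector spaces}, arXiv:2306.12023.

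\bibitem{CGW}
F. R. K. Chung, R. L. Graham, and R. M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{Chv}
V. Chv\'atal, \emph{Tree-complete graph Ramsey numbers}, J. Graph Theory \textbf{1} (1977), 93.

\bibitem{GST}
A. Gy\'arf\'as, E. Szemer\'edi, and Zs. Tuza, \emph{Induced subtrees in graphs of large chromatic number}, Discrete Math. \textbf{30} (1980), 235--244.

\bibitem{Hae}
W. H. Haemers, \emph{Interlacing eigenvalues and graphs}, Linear Algebra Appl. \textbf{226--228} (1995), 593--616.

\bibitem{IJM}
A. Iosevich, G. Jardine, and B. McDonald, \emph{Cycles of arbitrary length in distance graphs on $\F_q^d$}, Proc. Steklov Inst. Math. \textbf{314} (2021), 27--43.

\bibitem{IR}
A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{KST}
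T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LM}
N. Lyall and \'A. Magyar, \emph{Weak hypergraph regularity and applications to geometric Ramsey theory}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 160--207.

\bibitem{NRS}
J. Neeman, C. Radin, and L. Sadun, \emph{Moderate deviations in cycle count}, arXiv:2101.08249.

\bibitem{PSTT}
T. Pham, S. Senger, M. Tait, and V. T. H. Thu, \emph{Geometric structures in pseudo-random graphs}, Canad. J. Math., published online 2024; arXiv:2208.04399.

\bibitem{Sou}
D. M. Soukup, \emph{Embeddings of weighted graphs in Erd\H{o}s-type settings}, Mosc. J. Comb. Number Theory \textbf{8} (2019), 117--123.

\end{thebibliography}

\end{document}
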